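\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Vf}{Vf}
\DeclareMathOperator{\Rf}{Rf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\diff}{\,\mathrm{d}}
\newenvironment{result}[1][]{\par\medskip\noindent\textsc{#1.}\ \itshape\ignorespaces}{\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{The Weighted Delaunay Triangulation Maximizes\\
the Voronoi Functional in the Plane:\\
A Sharp Bound and Its Reach in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
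Edelsbrunner, Glazyrin, Musin, and Nikitenko proved that the planar Delaunay triangulation maximizes the Voronoi functional, and they asked whether this remains true for weighted points. We prove that it does among the triangulations with the same vertices, and that it fails for every other vertex set. The margin is at least $H^3/(3A)$, where $H$ is the largest vertical distance between the two lifted triangulations and $A$ is the area of the convex hull. This bound is sharp, also without weights. The theorem extends to $\R^n$, with a sharp constant, for competitors whose $(n-2)$-simplices are Delaunay. For $n\ge 3$, no redefinition of the functional on the simplices that are not well-centered makes the Delaunay triangulation optimal among all competitors.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $S$ be a finite set of points that affinely spans $\R^n$, with $n\ge2$, and give every $a\in S$ a real weight $w_a$. The \emph{power distance} of $x\in\R^n$ from $a$ is
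\begin{align}
  \pi_a(x) &= \|x-a\|^2-w_a ,
\end{align}
and the \emph{power diagram} sorts the points $x$ according to which $a$ minimizes this distance. Its dual is the \emph{weighted Delaunay triangulation}. We can also obtain it by lifting each $a$ to the height $\|a\|^2-w_a$ and projecting the lower boundary of the convex hull of the lifted points \cite{Ede01}. Zero weights give back the Voronoi diagram and the ordinary Delaunay triangulation. With general weights, a point may be \emph{redundant}: its lift lies above the lower boundary, so it is not a vertex.

One way to justify the choice of the Delaunay triangulation is to exhibit a sum over the simplices that it optimizes. Planar examples are the roughness of a linear interpolant \cite{Rip90}, the sum of inradii \cite{Lam94}, and the sum of circumradii \cite{Mus97}; see \cite{DEGM14} for the passage to infinite sets. An example that works in every dimension is the Rajan functional, $\Rf$, the volume between the lifted triangulation and the paraboloid \cite{Raj94}.

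Our subject is the \emph{Voronoi functional}, $\Vf$, of Edelsbrunner, Glazyrin, Musin, and Nikitenko \cite{EGMN17}, who also refer to Akopyan \cite{Ako09}. On an acute triangle, it integrates the squared distance to the nearest vertex. On a general simplex, it is defined through a subdivision into signed pieces. The Voronoi Optimality Theorem of \cite{EGMN17} states that $\Vf(\K)\le\Vf(\D)$ whenever $\K$ is a geometric triangulation and $\D$ is the Delaunay triangulation of the same unweighted points in $\R^2$. That paper also gives a numerical counterexample in $\R^3$, and it ends by asking whether the planar theorem holds with weights. We prove three results.

\begin{itemize}
\item Let $\D$ be a weighted Delaunay triangulation in $\R^n$, let $\K$ have the same vertices, and suppose that the $(n-2)$-simplices of $\K$ belong to $\D$. In the plane, the last condition is automatic. If $H$ is the largest vertical distance between the two lifted triangulations, then
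\begin{align}
  \Vf(\D)-\Vf(\K) &\ge \frac{4\,n^n}{2^n\,n!\,(n+1)!}\cdot\frac{H^{n+1}}{\vol(\conv S)} ,
  \label{eqn:main}
\end{align}
and the constant is best possible. This is the Weighted Optimality Theorem in Section \ref{sec3}. For $n=2$, it answers the question and strengthens the unweighted theorem.
\item For weighted points in general position in the plane, every other vertex set has a triangulation whose value exceeds $\Vf(\D)$. This is the Minimax Theorem in Section \ref{sec41}.
\item The failure for $n\ge3$ is not caused by the signed subdivision. Keep the values on the simplices whose faces contain their circumcenters, and choose the other values arbitrarily. If Delaunay triangulations always maximize the resulting functional, then $n=2$ and the functional is $\Vf$. This is the Extension Theorem in Section \ref{sec42}.
\end{itemize}

The proofs rest on an exact formula that writes $\Vf(\D)-\Vf(\K)$ as an integral of Euler characteristics. Its ingredients have relatives elsewhere. The Product Lemma is a version of the description of Arthur's truncation function as a virtual polytope; see Asgari and Kaveh \cite{AK21}. The contractibility of the Delaunay subcomplexes that we use underlies the inclusion-exclusion formulas of Naiman and Wynn \cite{NW92} and of Edelsbrunner \cite{Ede95}. The formula itself is analogous to the self-intersection formula for toric divisors of Hering, K\"uronya, and Payne \cite{HKP06}; see also \cite{KT93}. We give direct proofs and use none of these results.

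\paragraph{Outline.}
In Section \ref{sec2}, we define the weighted functional and compute its integrand. Section \ref{sec3} derives the exact formula and proves \eqref{eqn:main}. Section \ref{sec4} treats other vertex sets and other extensions, and Section \ref{sec5} discusses variants and open questions.

\section{The Weighted Voronoi Functional}
\label{sec2}

We first fix the class of triangulations, then define the functional for one simplex, and finally sum over a triangulation. Throughout, $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise.

\paragraph{Triangulations and lifts.}
Write $P=\conv S$ and $z_a=\|a\|^2-w_a$. A \emph{triangulation} of $S$ is a geometric simplicial complex $\K$ with underlying space $P$ and vertices in $S$. It need not use all points of $S$. Its \emph{lift} is the function $f_\K\colon P\to\R$ that is affine on every simplex and equals $z_a$ at every vertex $a$.

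We call a triangulation $\D$ \emph{Delaunay} if $f_\D$ is convex and $f_\D(a)\le z_a$ for all $a\in S$. By convexity, $f_\D\le f_\K$ for every triangulation $\K$, so all Delaunay triangulations of $S$ have the same lift. The set is in \emph{general position} if no $n+1$ points lie on a hyperplane of $\R^n$ and no $n+2$ lifted points lie on a hyperplane of $\R^{n+1}$. In this case, $\D$ is unique. We assume general position only where we say so.

\paragraph{One simplex.}
Let $\Delta$ be an $n$-simplex with weighted vertices. Each face $\sigma$ has a barycenter, $b(\sigma)$, and an \emph{orthocenter}, $c(\sigma)$, which is the point of $\aff\sigma$ with equal power distance from all vertices of $\sigma$. Let $\Gamma\colon\Delta\to\R^n$ send $b(\sigma)$ to $c(\sigma)$ and be affine on each $n$-simplex $\delta$ of the barycentric subdivision. Let $\sgn\Gamma(\delta)$ be the sign of the determinant of $\Gamma$ on $\delta$. Each $\delta$ contains exactly one vertex $a$ of $\Delta$, and we set
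\begin{align}
  m_{\Delta,a}(x) &= \sum_{\delta\ni a}\sgn\Gamma(\delta)\,[x\in\Gamma(\delta)], &
  g_\Delta(x) &= \sum_a m_{\Delta,a}(x)\,\pi_a(x).
  \label{eqn:def}
\end{align}
The function $g_\Delta$ is bounded and has compact support. The \emph{Voronoi functional} is
\begin{align}
  \Vf(\Delta) &= \int_{\R^n} g_\Delta(x)\diff x .
\end{align}
For zero weights, the orthocenters are the circumcenters, and this is the definition in \cite{EGMN17}. As there, $\Vf(\Delta)$ is a signed volume between the paraboloid and the graphs of the affine functions $2\langle x,a\rangle-z_a$. We write $\lambda_u(x)$ for the barycentric coordinate of $x$ at the vertex $u$ of $\Delta$.

\begin{result}[Product Lemma]
For every vertex $a$ of $\Delta$ and almost every $x\in\R^n$,
\begin{align}
  m_{\Delta,a}(x) &= \prod_{u\ne a}\Big([\lambda_u(x)>0]-[\pi_u(x)<\pi_a(x)]\Big),
  \label{eqn:product}
\end{align}
where $u$ ranges over the other $n$ vertices of $\Delta$.
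\end{result}
\proof
Let $I$ be the set of these vertices, $\lambda=(\lambda_u)_{u\in I}$, and $\nu_u=\pi_u-\pi_a$. We have $y-x=\sum_{u\in I}(\lambda_u(y)-\lambda_u(x))(u-a)$ and $\nu_u(x)-\nu_u(y)=2\langle y-x,u-a\rangle$. Hence
\begin{align}
  \sum_{u\in I}\big(\lambda_u(y)-\lambda_u(x)\big)\big(\nu_u(x)-\nu_u(y)\big) &= 2\|y-x\|^2 .
  \label{eqn:monotone}
\end{align}

Triangulate the cube $[0,1]^I$ by the simplices spanned by increasing chains of $0/1$-vectors. Let $\gamma$ be the piecewise affine map on the cube that sends the indicator vector of $J\subseteq I$ to $c(J\cup\{a\})$. The $n$-simplices of the cube correspond to the simplices $\delta\ni a$. In the coordinates $\lambda$, this correspondence preserves orientation, because $\lambda(b(J\cup\{a\}))$ is a positive multiple of the indicator vector of $J$. For almost every $x$, it follows that $m_{\Delta,a}(x)$ is the degree at $0$ of the map $\theta\mapsto\lambda(\gamma(\theta))-\lambda(x)$. We may also assume that all $\lambda_u(x)$ and $\nu_u(x)$ are non-zero.

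On the facet $\theta_u=0$ we have $\lambda_u\circ\gamma=0$, and on the facet $\theta_u=1$ we have $\nu_u\circ\gamma=0$. In particular, $\gamma\ne x$ on the boundary of the cube. For $0\le s\le1$, define $\Phi^s\colon[0,1]^I\to\R^I$ by
\begin{align*}
  \Phi^s_u(\theta) &= (1-s\theta_u)\big(\lambda_u(\gamma(\theta))-\lambda_u(x)\big)
   + s\theta_u\big(\nu_u(x)-\nu_u(\gamma(\theta))\big).
\end{align*}
If $\Phi^s(\theta)=0$, then every term of \eqref{eqn:monotone} with $y=\gamma(\theta)$ is non-positive, so $\gamma(\theta)=x$. Thus $\Phi^s$ has no zero on the boundary, and $\Phi^1$ has the same degree as $\Phi^0$.

Now $\Phi^1_u$ equals $-\lambda_u(x)$ where $\theta_u=0$, and it equals $\nu_u(x)$ where $\theta_u=1$. The same holds for $\Psi_u(\theta)=-(1-\theta_u)\lambda_u(x)+\theta_u\nu_u(x)$, so the straight-line homotopy from $\Phi^1$ to $\Psi$ has no zero on the boundary either. The degree of $\Psi$ is the product of the one-dimensional degrees, which are $[\nu_u(x)>0]-[\lambda_u(x)<0]=[\lambda_u(x)>0]-[\nu_u(x)<0]$.
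\eop

Inside $\Delta$, the lemma gives $g_\Delta=\min_a\pi_a$ almost everywhere. Call $\Delta$ \emph{centered} if every face contains its orthocenter, possibly on its boundary. Without weights, this is the closed version of being completely well-centered \cite{VHGR10}, and a triangle is centered iff it has no obtuse angle. For a centered simplex, $\Gamma$ maps into $\Delta$, so $g_\Delta$ vanishes outside $\Delta$ and
\begin{align}
  \Vf(\Delta) &= \int_\Delta\min_a\pi_a(x)\diff x .
  \label{eqn:centered}
\end{align}

The planar proof in \cite{EGMN17} uses $g_\Delta\le0$ outside $\Delta$, and this fails with weights. Indeed, if $\lambda_u(x)$ and $\lambda_v(x)$ are negative and $\pi_u(x)<\pi_v(x)<\pi_a(x)$, then \eqref{eqn:product} gives $g_\Delta(x)=\pi_a(x)-\pi_v(x)>0$ for the triangle $auv$.

\paragraph{Summing over a triangulation.}
Let $g_\K$ and $\Vf(\K)$ be the sums of $g_\Delta$ and $\Vf(\Delta)$ over the $n$-simplices of $\K$. For a simplex $\sigma$ of any dimension, let $\pi_\sigma(x)$ be the maximum of $\pi_a(x)$ over its vertices. We say that $\sigma$ is \emph{exposed} to $x$ if it lies in a facet of $P$ whose hyperplane strictly separates $x$ from the interior of $P$. This property depends only on the smallest face of $P$ that contains $\sigma$.

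\begin{result}[Alternating Sum Lemma]
For every triangulation $\K$ and almost every $x$,
\begin{align}
  g_\K(x) &= \sum_{\sigma\in\K\ \text{\rm not exposed to}\ x}(-1)^{\dim\sigma}\,\pi_\sigma(x).
\end{align}
\end{result}
\proof
Assume that the $\pi_a(x)$ are distinct and that $x$ avoids the hyperplanes of all $(n-1)$-simplices of $\K$. Expand \eqref{eqn:product}, and index each term by the face $\sigma$ spanned by $a$ and the vertices $u$ for which we pick the second bracket. The term vanishes unless $a$ has the largest power distance among the vertices of $\sigma$. Multiplying by $\pi_a(x)$ and summing over $a$, we get
\begin{align*}
  g_\Delta(x) &= \sum_{\sigma\subseteq\Delta}(-1)^{\dim\sigma}\,\pi_\sigma(x)\prod_{u\notin\sigma}[\lambda_u(x)>0].
\end{align*}
The product is $1$ iff an initial piece of the open segment from $b(\sigma)$ to $x$ lies in the interior of $\Delta$. If $\sigma$ is exposed to $x$, this happens for no $\Delta\in\K$. Otherwise, it happens for exactly one $\Delta$, and that simplex has $\sigma$ as a face.
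\eop

\section{Optimality}
\label{sec3}

We turn the alternating sum into an integral of Euler characteristics, evaluate this integral for a flip, and then determine the sign of the integrand by a counting argument.

\paragraph{Sublevel complexes.}
For $(x,t)\in\R^n\times\R$, let
\begin{align*}
  W &= \{a\in S\mid\pi_a(x)\le t\}, & \ell(y) &= 2\langle x,y\rangle-\|x\|^2+t .
\end{align*}
Then $a\in W$ iff $z_a\le\ell(a)$. Let $\chi_\K(x,t)$ be the Euler characteristic of the subcomplex of $\K$ formed by the simplices with all vertices in $W$. Let $U_\K$ be the set of $y\in P$ with $f_\K(y)\le\ell(y)$.

For $\sigma\in\K$, the set $U_\K\cap\sigma$ is a convex polytope, and it is non-empty iff $\sigma$ has a vertex in $W$. Scaling the barycentric coordinates of the vertices outside $W$ down to zero, and renormalizing, is a deformation retraction of $U_\K$ onto the subcomplex. Therefore $\chi(U_\K)=\chi_\K(x,t)$. If $\D$ is Delaunay, then $U_\D$ is convex, and it is non-empty iff $W$ is. Hence
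\begin{align}
  \chi_\D(x,t) &= \Big[\,t\ge\min_{a\in S}\pi_a(x)\Big].
  \label{eqn:chiD}
\end{align}

\begin{result}[Euler Integral Theorem]
{\rm (i)} If two triangulations $\K$ and $\LL$ of $S$ have the same simplices on the boundary of $P$, then for almost every $x$,
\begin{align}
  g_\LL(x)-g_\K(x) &= \int_{\R}\big(\chi_\K(x,t)-\chi_\LL(x,t)\big)\diff t .
  \label{eqn:euler}
\end{align}
{\rm (ii)} All Delaunay triangulations $\D$ of $S$ have the same value $\Vf(\D)$, and $g_\D=\min_{a\in S}\pi_a$ almost everywhere in $P$.
\end{result}
\proof
For large $T$, we have $\pi_\sigma(x)=T-\int_{-\infty}^T[\pi_\sigma(x)\le t]\diff t$. Since $\chi(\K)=1$, this gives
\begin{align}
  \sum_{\sigma\in\K}(-1)^{\dim\sigma}\pi_\sigma(x) &= T-\int_{-\infty}^T\chi_\K(x,t)\diff t .
  \label{eqn:layer}
\end{align}
In (i), the two triangulations have the same exposed simplices, so the claim follows from the Alternating Sum Lemma.

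For a Delaunay triangulation, \eqref{eqn:chiD} shows that \eqref{eqn:layer} equals $\min_{a\in S}\pi_a(x)$. No simplex is exposed to a point of $P$, which proves the second claim in (ii). The same argument applies within every face $G$ of $P$: the alternating sum over the simplices contained in $G$ is the minimum of $\pi_a(x)$ over $a\in S\cap G$. By induction on $\dim G$, the alternating sum over the simplices whose smallest containing face is $G$ does not depend on the choice of $\D$. Hence neither does $g_\D$.
\eop

\paragraph{Flips.}
Let $Q$ and $R$ be disjoint sets of $n+2$ points altogether. Suppose they span two simplices whose affine hulls meet in a single point, $o$, which is in the relative interior of both. Write $o=\sum_{v\in Q}\alpha_vv=\sum_{v\in R}\alpha_vv$ for the two convex combinations, and suppose that
\begin{align*}
  h &= \sum_{v\in R}\alpha_vz_v-\sum_{v\in Q}\alpha_vz_v>0 .
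\end{align*}
The set $Q\cup R$ has exactly two triangulations \cite{Law86}. One, $\D$, consists of the simplices whose vertices do not include all of $R$. The other, $\K$, consists of those whose vertices do not include all of $Q$. They agree on the boundary, and $\D$ is the Delaunay triangulation because $f_\K(o)-f_\D(o)=h$.

\begin{result}[Flip Lemma]
Let $\Omega$ be the set of all $(x,t)$ for which $W\cap(Q\cup R)=Q$. Then
\begin{align}
  \vol\Omega &= \frac{h^{n+1}}{2^n\,n!\,(n+1)!\,\vol(\conv(Q\cup R))\prod_{v\in Q\cup R}\alpha_v},
  \label{eqn:flip}
\end{align}
and $\Vf(\D)-\Vf(\K)=(-1)^{|Q|}\vol\Omega$.
\end{result}
\proof
We may take $S=Q\cup R$. Set $\xi_v=\ell(v)-z_v$ for $v\in Q$, and $\xi_v=z_v-\ell(v)$ for $v\in R$. Then $\sum_v\alpha_v\xi_v=h$, and up to measure zero, $\Omega$ is the set on which all $\xi_v$ are positive.

Fix $u\in R$ and use the $\xi_v$ with $v\ne u$ as coordinates. In these coordinates, $\Omega$ is a simplex of volume $h^{n+1}/\big((n+1)!\prod_{v\ne u}\alpha_v\big)$. The Jacobian with respect to $(x,t)$ has absolute value $2^nn!\vol\Delta_u$, where $\Delta_u$ is spanned by $S\setminus\{u\}$. By Cramer's rule, $\vol\Delta_u$ is proportional to $\alpha_u$. The $\Delta_u$ with $u\in R$ tile $P$, so $\vol\Delta_u=\alpha_u\vol P$. This proves \eqref{eqn:flip}.

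Next, the description of the two complexes gives
\begin{align*}
  \chi_\K-\chi_\D &= \sum_{R\subseteq X\subseteq W}(-1)^{|X|-1}-\sum_{Q\subseteq X\subseteq W}(-1)^{|X|-1}
   = (-1)^{|R|-1}[W=R]+(-1)^{|Q|}[W=Q].
\end{align*}
The case $W=R$ does not occur, since it would make all $\xi_v$ non-positive. Integrating \eqref{eqn:euler} over $x$ completes the proof.
\eop

\paragraph{Walls and rooms.}
We return to an arbitrary set $S$ with a Delaunay triangulation $\D$. Call a triangulation $\K$ \emph{admissible} if it has the same vertices as $\D$ and all its $(n-2)$-simplices belong to $\D$. In the plane, this just means that the vertices are the same.

An admissible $\K$ agrees with $\D$ on the boundary of $P$. To see this, take boundary $(n-1)$-simplices $\tau\in\K$ and $\tau'\in\D$ whose relative interiors meet. The relative boundary of $\tau$ consists of $(n-2)$-simplices of $\D$, so it misses the relative interior of $\tau'$, which implies $\tau'\subseteq\tau$. The vertices of $\tau'$ are vertices of $\K$, so $\tau'=\tau$.

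\begin{result}[Wall Lemma]
If $\K$ is admissible, then $\chi_\K(x,t)\ge\chi_\D(x,t)$ for all $(x,t)$. The inequality is strict if the segment between two vertices $a,b\in W$ of $\K$ meets an $(n-1)$-simplex of $\K$ that has no vertex in $W$.
\end{result}
\proof
If $W$ is empty, both sides vanish. Otherwise, $C=U_\D$ is a non-empty convex polytope that contains $U_\K$, and $W$ contains a vertex $a$ of $\D$, which is also a vertex of $\K$.

Consider the simplices of $\K$ that meet $C$ but have no vertex in $W$. None of them belongs to $\D$, so none has dimension $n-2$ or less, and none lies in the boundary of $P$. We call those of dimension $n-1$ \emph{walls} and those of dimension $n$ \emph{rooms}. We use the standard identity
\begin{align}
  [y\in P] &= \sum_{\sigma\in\K,\ \sigma\not\subseteq\partial P}(-1)^{n-\dim\sigma}\,[y\in\sigma].
  \label{eqn:interior}
\end{align}
For $y\in P$, this is Euler's relation for the intersection of a small open cube around $y$ with the interior of $P$, an open convex set that the relative interiors of the simplices cut into open convex cells. The Euler characteristic is linear on indicator functions of finite unions of convex polytopes. Restricting \eqref{eqn:interior} to $C$ and to $U_\K$, taking Euler characteristics, and subtracting, we get
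\begin{align}
  \chi_\K(x,t)-\chi_\D(x,t) &= \#\text{walls}-\#\text{rooms}.
  \label{eqn:count}
\end{align}

Let $\tau$ be a wall. The convex set $C\cap\aff\tau$ meets $\tau$ but not its relative boundary, so it lies in the relative interior of $\tau$. In particular, $\aff\tau$ contains no vertex of $\K$ that belongs to $W$. Of the two $n$-simplices that share $\tau$, let $\Delta(\tau)$ be the one on the side opposite to $a$.

We claim that every room $\Delta$ has this form. Walk straight from a point of $C\cap\Delta$ to $a\notin\Delta$. The walk stays in $C$, and it leaves $\Delta$ through a facet $\tau$ whose hyperplane strictly separates $a$ from the interior of $\Delta$. This facet is a wall, and $\Delta=\Delta(\tau)$. Hence \eqref{eqn:count} is non-negative.

For strictness, it suffices to find a wall $\tau$ for which $\Delta(\tau)$ is not a room. The segment from $a$ to $b$ lies in $C$, so by assumption it meets a wall. Let $\tau$ be the last such wall. The segment crosses the relative interior of $\tau$ and enters $\Delta(\tau)$. If $\Delta(\tau)$ were a room, it would not contain $b$, and the segment would leave it through a later wall.
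\eop

\paragraph{Optimality with a margin.}
To get a quantitative bound, we apply the strict case of the Wall Lemma where the two lifts are farthest apart.

\begin{result}[Weighted Optimality Theorem]
Let $\D$ be a Delaunay triangulation of a finite set of weighted points that spans $\R^n$, with $n\ge2$. Let $\K$ be admissible, and set $H=\max_P(f_\K-f_\D)$. Then $g_\K\le g_\D$ almost everywhere, and
\begin{align*}
  \Vf(\D)-\Vf(\K) &\ge \frac{4\,n^n}{2^n\,n!\,(n+1)!}\cdot\frac{H^{n+1}}{\vol P}.
\end{align*}
The constant is best possible for every $n$, even for zero weights. Furthermore, $\Vf(\K)=\Vf(\D)$ iff $\K$ is Delaunay.
\end{result}
\proof
The pointwise inequality follows from \eqref{eqn:euler} and the Wall Lemma. We have $H=0$ iff $\K$ is Delaunay, and then $\Vf(\K)=\Vf(\D)$ by part (ii) of the Euler Integral Theorem. So assume $H>0$.

Let $o$ be the lexicographically smallest point at which $f_\K-f_\D=H$. Let $\sigma\in\K$ and $\tau\in\D$ contain $o$ in their relative interiors. Their affine hulls meet only in $o$. Otherwise, $f_\K-f_\D$ would be affine, and therefore constant, on a short segment with midpoint $o$, contrary to the choice of $o$. Hence $\dim\sigma+\dim\tau\le n$. Since $H>0$, we have $\sigma\notin\D$ and $\tau\notin\K$. Admissibility then gives $\dim\sigma\ge n-1$ and $\dim\tau\ge1$. Thus $\tau$ is an edge that crosses the $(n-1)$-simplex $\sigma$ at $o$.

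Let $Q$ and $R$ be the vertex sets of $\tau$ and $\sigma$. They are as in the Flip Lemma, with $h=H$. By the Wall Lemma, our two triangulations of $S$ satisfy $\chi_\K-\chi_\D\ge1$ on $\Omega$ and $\chi_\K-\chi_\D\ge0$ elsewhere. Therefore $\Vf(\D)-\Vf(\K)\ge\vol\Omega$. In \eqref{eqn:flip}, the volume of the convex hull is at most $\vol P$, and the inequality of arithmetic and geometric means gives $\prod_v\alpha_v\le2^{-2}n^{-n}$. The bound follows.

For sharpness, let $R$ span a regular $(n-1)$-simplex of circumradius $1$. Let $Q$ span an orthogonal edge of length $2r<2$ with the same barycenter. Take $S=Q\cup R$ with zero weights. The non-Delaunay triangulation is admissible, $H=h=1-r^2$, and the Flip Lemma gives equality.
\eop

In the plane, every triangulation $\K$ with the same vertices as $\D$ thus satisfies
\begin{align}
  \Vf(\D)-\Vf(\K) &\ge \frac{H^3}{3\area(P)} ,
  \label{eqn:planar}
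\end{align}
with equality for the vertices of any parallelogram. For $n\ge3$, the number $n-2$ in the definition of admissibility cannot be lowered. Indeed, in a flip with $|Q|=3$, the two triangulations have the same vertices and the same $(n-3)$-simplices, while $\Vf(\K)>\Vf(\D)$.

\section{Non-optimality}
\label{sec4}

The Weighted Optimality Theorem has two hypotheses. We show that the one on the vertices is necessary for every planar set in general position, and that the one on the $(n-2)$-simplices cannot be removed by modifying the functional.

\subsection{Other Vertex Sets}
\label{sec41}

Let $S\subseteq\R^2$ be weighted and in general position. For a subset $V\subseteq S$ that contains the vertices of $P$, let $M(V)$ be the maximum of $\Vf(\K)$ over the triangulations whose vertex set is exactly $V$.

\begin{result}[Minimax Theorem]
We have $M(V)\ge\Vf(\D)$, with equality iff $V$ is the vertex set of the weighted Delaunay triangulation $\D$ of $S$.
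\end{result}
\proof
For the vertex set of $\D$, equality holds by the Weighted Optimality Theorem. Let $V$ be any other set, and let $\D_V$ be its weighted Delaunay triangulation. By general position, all triangulations agree on the boundary, so \eqref{eqn:chiD} and \eqref{eqn:euler} give
\begin{align*}
  \Vf(\D_V)-\Vf(\D) &= \int_{\R^2}\Big(\min_{a\in V}\pi_a(x)-\min_{a\in S}\pi_a(x)\Big)\diff x\ \ge\ 0 .
\end{align*}
Every vertex of $\D$ lifts to a vertex of the lower convex hull, so it is the only minimizer of the power distance on some open set. The inequality is therefore strict if $V$ omits a vertex of $\D$.

We now insert the points of $V$ that $\D_V$ does not use. Each lies in the interior of a triangle, and its \emph{excess}, which is $z_p$ minus the value of the current lift at $p$, is positive. Choose a point $p$ of smallest excess and split its triangle into three. By the Flip Lemma, with $|Q|=3$ and $R=\{p\}$, this strictly increases $\Vf$. At every other point, the lift rises by less than the excess of $p$. The remaining excesses thus stay positive, and we can repeat the step until the vertex set is $V$.

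The final value is at least $\Vf(\D_V)$, which settles the case in which $V$ omits a vertex of $\D$. In the remaining case, $\D_V=\D$ and we make at least one insertion, so again $M(V)>\Vf(\D)$.
\eop

In particular, if the competitors must use all points of $S$, then $\D$ is optimal iff no point is redundant.

\subsection{Other Extensions}
\label{sec42}

In this subsection, all weights are zero and triangulations use all given points. An \emph{extension} is any real function $F$ on the $n$-simplices in $\R^n$ that equals the integral \eqref{eqn:centered} on every centered simplex. We assume neither continuity nor invariance under isometries. For a collection of $n$-simplices, $F$ denotes the sum of the values.

\begin{result}[Extension Theorem]
Let $F$ be an extension in $\R^n$, with $n\ge2$. Assume that
\begin{enumerate}
\item[\rm(a)] every Delaunay triangulation of every finite spanning set maximizes $F$, or
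\item[\rm(b)] $F$ is continuous, and the Delaunay triangulation of every finite spanning set in general position maximizes $F$.
\end{enumerate}
Then $n=2$ and $F=\Vf$.
\end{result}
\proof
Set $\varphi=F-\Vf$, which vanishes on centered simplices. Call two Delaunay triangulations of the same set \emph{tied} if both survive all small perturbations of the points, and each becomes the Delaunay triangulation under some arbitrarily small perturbations into general position. Under either assumption, $F$ has the same value on tied triangulations. So does $\Vf$, by the Euler Integral Theorem, and hence so does $\varphi$.

Let first $n=2$. Given a triangle $abc$ with an obtuse angle at $b$, let $b'$ be opposite to $b$ on the circumcircle. The two triangulations of the quadrangle $abcb'$ are tied. The triangles $abb'$ and $cbb'$ have right angles, and $ab'c$ is acute. Hence $\varphi(abc)=0$, and $F=\Vf$.

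Let now $n\ge3$. We use ties to determine $F$ on both triangulations of a flip with $|Q|=3$. Write $\R^n=\R^2\times\R^{n-2}$. Let $\rho$ be a regular $(n-2)$-simplex inscribed in the unit sphere of the second factor, and let $e_1,e_2,e_3$ be unit vectors in the first factor that add up to zero. For small $\varepsilon>0$, let $r<1<q$ be the positive solutions of $r^2+\varepsilon r=1$ and $q^2-2\varepsilon q=1$, and set
\begin{align*}
  A_i &= re_i, & B_i &= -e_i/r, & C_i &= qe_i .
\end{align*}
Below, $\{i,j,k\}=\{1,2,3\}$. Let $\Sigma_k$ be the sphere $\|y\|^2-2\varepsilon\langle y,e_k\rangle=1$, whose center is $\varepsilon e_k$. It passes through the vertices of $\rho$ and through $A_i,A_j,B_i,B_j,C_k$, while $C_i$ and $C_j$ lie outside it.

For points $X,Y,Z$ in the first factor, write $\rho XY$ for the $n$-simplex spanned by $\rho$, $X$, and $Y$. Write $\partial\rho\,XYZ$ for the collection of $n$-simplices spanned by a facet of $\rho$ and the triangle $XYZ$. We check in Appendix \ref{appA} that for small $\varepsilon$, all simplices in
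\begin{align}
  \partial\rho\,A_iA_jC_k,\qquad \partial\rho\,A_iB_iC_k,\qquad \rho B_iC_k,\qquad \partial\rho\,A_1A_2A_3
  \label{eqn:list}
\end{align}
are centered. Consider the two pairs of triangulations
\begin{align}
  \{\rho A_iA_j,\ \rho A_iC_k,\ \rho A_jC_k\} &\quad\text{and}\quad \partial\rho\,A_iA_jC_k ,
  \label{eqn:tie1}\\
  \{\rho A_iC_j,\ \rho A_iC_k,\ \rho B_iC_j,\ \rho B_iC_k\} &\quad\text{and}\quad \partial\rho\,A_iB_iC_j\ \cup\ \partial\rho\,A_iB_iC_k .
  \label{eqn:tie2}
\end{align}
The first pair triangulates the convex hull of $\rho$ and the triangle $A_iA_jC_k$. The second triangulates the convex hull of $\rho$ and the quadrangle $A_iC_jB_iC_k$, which is convex for small $\varepsilon$. All circumspheres are $\Sigma_k$ in the first pair, and $\Sigma_j$ or $\Sigma_k$ in the second, so all four triangulations are Delaunay.

Both pairs are tied. The origin is interior to $\rho$ and to both polygons, so the two convex hulls are simplicial polytopes, and the triangulations survive small perturbations. To break the ties, replace $\rho$ by $s\rho$, with $s$ close to $1$. With respect to any sphere, the mean power of the vertices of $s\rho$ is $s^2$ plus the power of the origin. If we write the origin as a convex combination of $A_i,A_j,C_k$, or of $A_i,B_i$, then the same combination of their powers is $1$ plus the power of the origin, by the equation of $\Sigma_k$. Each simplex starts with exactly one extra point of its set on its circumsphere. Comparing the two means shows that this point moves strictly outside for the simplices on the left if $s<1$, and for those on the right if $s>1$. These strict inequalities survive a further perturbation into general position.

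Since $\varphi$ vanishes on \eqref{eqn:list}, the ties \eqref{eqn:tie1} and \eqref{eqn:tie2} give
\begin{align*}
  \varphi(\rho A_iA_j)+\varphi(\rho A_iC_k)+\varphi(\rho A_jC_k) &= 0, &
  \varphi(\rho A_iC_j)+\varphi(\rho A_iC_k) &= 0 .
\end{align*}
Sum the first equation over $k$, sum the second over $i$, and subtract. We get $\varphi(\K)=0$ for $\K=\{\rho A_1A_2,\rho A_2A_3,\rho A_3A_1\}$. We also have $\varphi(\D)=0$ for $\D=\partial\rho\,A_1A_2A_3$. These are the two triangulations in the Flip Lemma, with $Q=\{A_1,A_2,A_3\}$, $R$ the vertex set of $\rho$, and $h=1-r^2>0$. The $n+2$ points are in general position, $\D$ is their Delaunay triangulation, and
\begin{align*}
  F(\K)-F(\D) &= \Vf(\K)-\Vf(\D) = \vol\Omega>0 .
\end{align*}
This contradicts both (a) and (b).
\eop

In (b), it is enough to require \eqref{eqn:centered} for the simplices whose faces contain their circumcenters in their relative interiors, because every centered simplex is a limit of these; see Appendix \ref{appA}.

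\section{Discussion}
\label{sec5}

The Wall Lemma holds for each pair $(x,t)$ separately. If we replace the factor $\pi_a(x)$ in \eqref{eqn:def} by $\psi(\pi_a(x))$, with $\psi$ continuous and non-decreasing, then \eqref{eqn:euler} holds with $\mathrm{d}\psi(t)$ in place of $\mathrm{d}t$. The weighted Delaunay triangulation therefore maximizes all these functionals among the admissible triangulations.

One could instead keep the weighted cells but integrate $\|x-a\|^2$, as is done for Hodge-optimized triangulations \cite{MMGD11}. This adds $w_a\int m_{\Delta,a}$ for every $\Delta$ and $a$, and it destroys optimality. Take $(\pm1,0)$ with weight $0<w<2$ and $(0,\pm1)$ with weight $0$. The signed cells of the first two points have total area $2-(1-w/2)^2$ in $\D$ and $(1+w/2)^2$ in the other triangulation. The difference $\Vf(\D)-\Vf(\K)=w^3/6$ thus turns into $-w^3/3$.

We leave two questions open. Since $\Rf(\K)-\Rf(\D)=\int_P(f_\K-f_\D)$, inequality \eqref{eqn:planar} implies
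\begin{align*}
  \Vf(\D)-\Vf(\K) &\ge \frac{(\Rf(\K)-\Rf(\D))^3}{3\area(P)^4}
\end{align*}
in the plane. Parallelograms show that the exponent $3$ cannot be lowered, but what is the best constant? And how hard is it to find the maximizer of $\Vf$ when it is not Delaunay, either in the plane with redundant vertices or in $\R^3$?

\appendix
\section{Calculations}
\label{appA}

Both calculations use the following fact. Suppose the vertices of a simplex are linearly independent vectors of equal length, with Gram matrix $G$. Then the circumcenter is the projection of the origin to the affine hull, and its vector of barycentric coordinates is a positive multiple of $G^{-1}\mathbf 1$.

\begin{result}[Centering Lemma]
For all sufficiently small $\varepsilon>0$, the simplices in \eqref{eqn:list} are centered.
\end{result}
\proof
A face of one of these simplices is spanned by a set $X$ of vertices of $\rho$ and a set $Y$ of points in the first factor. Call $X$ \emph{proper} if it omits a vertex of $\rho$. The following cases cover all faces.
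\begin{description}
\item[\normalfont\scshape Case I] $X$ is proper, $|Y|\le2$, and $Y\ne\{A_i,B_i\}$. At $\varepsilon=0$, the vertices are linearly independent unit vectors. Their Gram matrix is block diagonal, with one block for $X$ and one for $Y$. Each block is positive definite and has constant row sums, so all entries of $G^{-1}\mathbf 1$ are positive. The circumcenter is in the relative interior of the face, and it stays there for small $\varepsilon$.

\item[\normalfont\scshape Case II] $Y=\{A_i,B_i\}$, or the face is spanned by $\rho$ and $B_i$. The midpoint of $A_iB_i$ is $-\frac12(1/r-r)e_i$. It has distance $\frac12(1/r+r)$ from $A_i$, from $B_i$, and from every vertex of $\rho$. It lies between the origin and $B_i$, so it belongs to the face and is its circumcenter.

\item[\normalfont\scshape Case III] The face contains $A_iA_jC_k$, or $A_iB_iC_k$, or both $\rho$ and $C_k$. Its vertices lie on $\Sigma_k$. It contains the origin and $C_k$, and hence also the center $\varepsilon e_k$ of $\Sigma_k$.

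\item[\normalfont\scshape Case IV] The face is $\rho$ or $A_1A_2A_3$. Its circumcenter is the origin, which it contains.

\item[\normalfont\scshape Case V] $Y=\{A_1,A_2,A_3\}$, and $X$ is proper and non-empty. Let $p\ne0$ be the barycenter of $X$, so that $\langle p,v\rangle=\|p\|^2$ for all $v\in X$. The point $\beta p$ with $\beta=(1-r^2)/(2\|p\|^2)$ has squared distance $r^2+\beta^2\|p\|^2$ from all vertices. For small $\varepsilon$, we have $0<\beta<1$, so this point lies in the face. \hfill$\square$
\end{description}

\begin{result}[Limit Lemma]
Every unweighted centered simplex is a limit of simplices whose faces contain their circumcenters in their relative interiors.
\end{result}
\proof
Place the simplex in $\R^{n+1}$, with the origin off its hyperplane and directly above its circumcenter, and let $G$ be the Gram matrix of the vertices. For a set $X$ of vertices and $v\in X$, let $d_v(X)$ be the determinant of the principal submatrix on $X$ after replacing column $v$ by $\mathbf 1$. By Cramer's rule, $d_v(X)$ has the sign of the barycentric coordinate at $v$ of the circumcenter of $X$. Thus $d_v(X)\ge0$, and $d_v(\{v\})=1$.

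Add a small $\eta>0$ to all diagonal entries of $G$. The result is the Gram matrix of a nearby simplex, again with vertices of equal length. By multilinearity in the columns, $d_v(X)$ becomes $\sum_{v\in Y\subseteq X}\eta^{|X|-|Y|}d_v(Y)$, which is positive.
\eop

\end{document}
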